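\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\def\bbZ{{\mathbb Z}}
\def\bbR{{\mathbb R}}
\def\bbC{{\mathbb C}}
\def\bbF{{\mathbb F}}
\def\BB{{\mathcal B}}
\def\BP{{\mathcal B\mathcal P}}
\def\BC{{\mathcal B\mathcal C}}
\def\fh{{\mathfrak h}}
\def\fk{{\mathfrak k}}
\def\fs{{\mathfrak s}}
\def\fl{{\mathfrak l}}
\def\fgl{{\mathfrak{gl}}}
\def\fsl{{\mathfrak{sl}}}
\def\fso{{\mathfrak{so}}}
\def\fsp{{\mathfrak{sp}}}

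\begin{document}

\title[Unitary representations of braid-permutation groups]
{Unitary representations and Dehn functions of braid-permutation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Braid groups embed in compact Lie groups, and they are automatic. We prove that both
properties fail for the braid-permutation (or loop braid) groups $\BP_n$. For $n\ge 9$,
no finite-dimensional unitary representation of $\BP_n$ is faithful. For $n\ge 4$, the
Dehn function of $\BP_n$ is at least exponential. The same bound holds for the
automorphism group of the universal Coxeter group of rank $n\ge 4$, which is therefore
not a CAT(0) group. The proofs start from an observation of Berceanu and Papadima:
McCool's relations are equivalent to their linearizations.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

\subsection{}
\label{ss11}

Let $\bbF_n$ be the free group on $x_1,\dots,x_n$. The automorphisms that permute the
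conjugacy classes of the generators form the {\em braid-permutation group} $\BP_n$ of
Fenn, Rim\'anyi and Rourke \cite{FRR}. It contains the braid group $\BB_n$, and it is
the group of motions of $n$ unlinked oriented circles in $3$--space. Its pure subgroup
$\BC_n$ was presented by McCool \cite{MC}.

Each of McCool's relations says that two products of commuting generators commute.
Berceanu and Papadima \cite{BP} noticed that such relations pass unchanged through the
exponential and the logarithm. In this way they proved that $\BC_n$ is $1$--formal, and
they embedded it in the exponential group of an explicit quadratic Lie algebra.
Their target is pronilpotent. We use the same idea with semisimple targets, where it
turns into an obstruction.

\subsection{}
\label{ss12}

Braid groups are linear, by Bigelow \cite{Bi} and Krammer \cite{Kr}. Budney \cite{Bu}
showed that they even have faithful finite-dimensional {\em unitary} representations.
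On the other hand, $\Aut(\bbF_n)$ is not linear for $n\ge 3$, by Formanek and Procesi
\cite{FP}, and neither is its Torelli subgroup \cite{BM}. The groups $\BP_n$ lie between
$\BB_n$ and $\Aut(\bbF_n)$, and it is a long-standing problem to decide on which side
they fall. Earlier work has concentrated on constructing representations; see
\cite{Ba, BS, NO}. The unitary ones are of particular interest, because they describe the
exchange statistics of loop-like excitations in three dimensions \cite{BWC, KMRW}.

Our main result settles the unitary form of the problem, for $n\ge 9$.

\begin{theorem}
\label{thm:main}
Let $n\ge 9$. No homomorphism from $\BC_n$ to a compact Lie group is injective on the
subgroup $\Inn(\bbF_n)$. In particular, $\BP_n$ has no faithful finite-dimensional
unitary representation.
\end{theorem}

We do not decide the cases $3\le n\le 8$. Nor do we decide whether $\BP_n$ has a faithful
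non-unitary representation; Remark \ref{rem:limits} indicates where unitarity is needed.

\subsection{}
\label{ss13}

Taking logarithms, we replace a unitary representation of $\BC_n$ by skew-Hermitian
matrices $v_{ij}$ that satisfy the quadratic relations of \cite{BP}, recalled in
\eqref{eq:lie}. Theorem \ref{thm:main} is deduced in \S\ref{ss23} from its
infinitesimal version.

\begin{theorem}
\label{thm:lie}
Let $n\ge 9$, and let $v_{ij}$ be skew-Hermitian matrices satisfying \eqref{eq:lie}. Put
$\xi_j=\sum_{i\ne j}v_{ij}$. Let $\fs$ be a simple ideal of the complex Lie algebra
generated by $\xi_1,\dots,\xi_{n-1}$. Then either $\fs$ commutes with $\xi_n$, or two of
the elements $\xi_1,\dots,\xi_{n-1}$ have commuting components in $\fs$.
\end{theorem}

The proof is given in Section \ref{sec:unitary}. We decompose $\xi_n$ under the adjoint
action of the other $\xi_j$. On each nontrivial irreducible module that occurs, the ranks
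of these operators add up to exactly the dimension. This is the shape of the residues of
a Fuchsian system in Okubo normal form \cite{Ok}. In Section \ref{sec:tight} we show
that, with eight or more pairwise noncommuting generators, such a module must be the
defining module of a classical Lie algebra, or its dual. One further relation then forces
a sum of negative numbers to vanish.

\subsection{}
\label{ss14}

The linearized relations are homogeneous in each conjugating letter separately. One may
therefore rescale a single letter, and in particular switch it off. This elementary
consequence also has a geometric application.

Let $W_n$ be the free product of $n$ groups of order two. Piggott, Ruane and Walsh
\cite{PRW} proved that $\Aut(W_3)\cong\Aut(\bbF_2)$ is a CAT(0) group. This left open the
question whether $\Aut(W_n)$ and $\Out(W_n)$ are CAT(0) for larger $n$. Cunningham
\cite{Cu} and Lyman \cite{Ly} ruled out invariant CAT(0) metrics on the natural
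complexes, which does not exclude actions on other spaces. Similarly, one may ask whether
$\BP_n$ is automatic, as $\BB_n$ is \cite{E}. We prove the following in
Section \ref{sec:dehn}.

\begin{theorem}
\label{thm:dehn}
The Dehn functions of $\BP_n$ and $\Aut(W_n)$ for $n\ge 4$, and of $\Out(W_n)$ for
$n\ge 5$, are at least exponential. Hence none of these groups is CAT(0) or automatic.
\end{theorem}

Together with \cite{PRW}, this shows that $\Aut(W_n)$ is CAT(0) precisely when $n\le 3$.

\section{The groups and their logarithms}
\label{sec:log}

We fix notation, and we reduce Theorem \ref{thm:main} to Theorem \ref{thm:lie}.

\subsection{}
\label{ss21}

For $i\ne j$, let $a_{ij}$ be the automorphism that replaces $x_i$ by $x_j^{-1}x_ix_j$
and leaves the other generators alone. Write $(g,h)=ghg^{-1}h^{-1}$. By \cite{MC}, the
group $\BC_n$ has generators $a_{ij}$ and defining relations
\begin{equation}
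\label{eq:mc}
(a_{ik},a_{jk})=1\,,\qquad (a_{ij},a_{ik}a_{jk})=1\,,\qquad (a_{ij},a_{kl})=1\,,
\end{equation}
where distinct letters denote distinct indices. It has index $n!$ in $\BP_n$.

For each $j$, the subgroup $A_j=\langle a_{ij}\mid i\ne j\rangle$ is abelian. Its element
$\gamma_j=\prod_{i\ne j}a_{ij}$ is conjugation by $x_j$. Thus
$\gamma_1,\dots,\gamma_n$ freely generate $\Inn(\bbF_n)$.

\subsection{}
\label{ss22}

The linearization of \eqref{eq:mc}, introduced in \cite{BP}, is
\begin{equation}
\label{eq:lie}
[v_{ik},v_{jk}]=0\,,\qquad [v_{ij},v_{ik}+v_{jk}]=0\,,\qquad [v_{ij},v_{kl}]=0\,.
\end{equation}
Put $\xi_j=\sum_{i\ne j}v_{ij}$. Then
\begin{equation}
\label{eq:xi}
[v_{ij},\xi_k]=0\quad\mbox{for all } k\ne i\,,\qquad [v_{ij},\xi_i]=[\xi_j,\xi_i]\,.
\end{equation}
The first formula is a sum of relations \eqref{eq:lie}, and it includes the case $k=j$.
It shows that $\xi_j-v_{ij}$ commutes with $\xi_i$, which is the second formula.

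\begin{lemma}
\label{lem:log}
Given $\rho\colon\BC_n\to U(d)$, there are an integer $M\ge 1$ and skew-Hermitian
matrices $v_{ij}$ satisfying \eqref{eq:lie}, such that $\exp\xi_j=\rho(\gamma_j)^M$.
\end{lemma}

\begin{proof}
Let $C\subset S^1$ be the group generated by the eigenvalues of all the $\rho(a_{ij})$,
and let $M$ be the order of its torsion subgroup. The group $C^M$ of $M$-th powers is
free abelian, so there is a homomorphism $L\colon C^M\to\sqrt{-1}\,\bbR$ with
$\exp\circ L={\rm id}$.

The group $\rho(A_j)$ is diagonal in some orthonormal basis. For $g\in A_j$, let $v(g)$
be obtained by applying $L$ to the eigenvalues of $\rho(g)^M$. Then $v(g)$ is
skew-Hermitian, it is a polynomial in $\rho(g)$, and $v$ is additive on $A_j$. Each
relation \eqref{eq:mc} says that some $g\in A_j$ commutes with some $h\in A_k$. In that
case $v(g)$ commutes with $v(h)$. So we may take $v_{ij}=v(a_{ij})$.
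\end{proof}

\subsection{}
\label{ss23}

{\em Proof of Theorem \ref{thm:main}, assuming Theorem \ref{thm:lie}.}
A compact Lie group embeds in some $U(d)$. Suppose that $\rho\colon\BC_n\to U(d)$ is
injective on $\Inn(\bbF_n)$. Take $v_{ij}$ from Lemma \ref{lem:log}. The matrices
$g_j=\exp\xi_j$, $1\le j\le n$, freely generate a free group.

Let $\fk$ be the real Lie algebra generated by $\xi_1,\dots,\xi_{n-1}$. It is the direct
sum of its center and of compact simple ideals. Let $\fk_1$ be the sum of the simple
ideals that commute with $\xi_n$, and let $\fk_2$ be the sum of the center and the
remaining simple ideals. The corresponding connected subgroups $H_1,H_2\subset U(d)$
commute, and $F=\langle g_1,\dots,g_{n-1}\rangle$ lies in $H_1H_2$.

Let $K$ be the intersection of the normal closures in $F$ of the commutators
$(g_i,g_j)$, $i<j<n$. In a nonabelian free group, a finite intersection of nontrivial
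normal subgroups is nonabelian. Hence $(K,K)\ne 1$.

By Theorem \ref{thm:lie}, on each simple ideal of $\fk_2$ the adjoint action of some
$(g_i,g_j)$ is trivial. Therefore $K$ acts trivially on $\fk_2$, and so
$K\subset H_1\cdot Z(H_2)$. It follows that $(K,K)\subset H_1$, and $H_1$ commutes with
$g_n$. But no nontrivial element of $F$ commutes with the free generator $g_n$.
\hfill$\square$

\section{Tight modules}
\label{sec:tight}

This section is pure linear algebra. Let $\fh$ be the complex Lie algebra generated by
skew-Hermitian matrices $\xi_1,\dots,\xi_a$. It is reductive. All $\fh$--modules below
are finite-dimensional Hermitian spaces on which the $\xi_j$ act by skew-Hermitian
operators.

\subsection{}
\label{ss31}

If $V$ is irreducible and $\dim V\ge 2$, the $\xi_j$ have no common eigenvector. Thus
\begin{equation}
\label{eq:scott}
\sum_j\rk(\xi_j-c_j)\ge\dim V\,,\qquad\mbox{for all scalars } c_1,\dots,c_a\,.
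\end{equation}
This is the simplest inequality of the kind considered by Scott \cite{Sc}. We are
concerned with the case of equality.

\begin{definition}
\label{def:tight}
A nontrivial irreducible $\fh$--module $V$ is {\em tight} if it is the sum of the
subspaces $V_i=\bigcap_{j\ne i}\ker\xi_j$.
\end{definition}

Since $V$ has no invariants, $\xi_i$ is injective on $V_i$. So the sum is direct, and
$\rk\xi_i=\dim V_i$. The images of the $\xi_i$ span a nonzero submodule. Consequently,
\begin{equation}
\label{eq:tight}
\sum_i\rk\xi_i=\dim V\,,\qquad V=\bigoplus_i\im\xi_i\,.
\end{equation}
We denote by $E_i$ the projection onto $V_i$ along $\bigoplus_{j\ne i}V_j=\ker\xi_i$.

Fix a simple ideal $\fs\subset\fh$, and let $s_j$ be the component of $\xi_j$ in $\fs$.
Here is the aim of this section.

\begin{prop}
\label{prop:neg}
Assume that $a\ge 8$, and that no two of $s_1,\dots,s_a$ commute. After renumbering the
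generators, there is $y\in\fs$ such that $\tr_V(yE_1)$ is a negative real number, for
every tight module $V$ on which $\fs$ acts nontrivially.
\end{prop}

For the rest of the section we keep these hypotheses, and $V$ denotes such a module.
We may assume that one exists.

\begin{lemma}
\label{lem:tensor}
The module $V$ is irreducible over $\fs$, and $\xi_j-s_j$ acts on it by a scalar.
\end{lemma}

\begin{proof}
Write $V=V'\otimes V''$, where $V'$ is irreducible over $\fs$ and $V''$ is irreducible
over the complementary ideal. Suppose that $\dim V''\ge 2$. Let
$p_j=\dim\ker\xi_j/\dim V$. Let $p'_j$ and $p''_j$ be the largest relative dimensions of
an eigenspace of $\xi_j$ in $V'$ and in $V''$.

If $q'(z)$ and $q''(z)$ are the relative multiplicities of the eigenvalue $z$ of $\xi_j$,
then $p_j=\sum_z q'(z)q''(-z)$. Hence $p_j\le\min(p'_j,p''_j)$. Now
$\sum(1-p_j)=1$ by \eqref{eq:tight}, while $\sum(1-p'_j)\ge 1$ and $\sum(1-p''_j)\ge 1$
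by \eqref{eq:scott}. So $p_j=p'_j=p''_j$ for all $j$.

Choose $j$ with $p_j>1/2$. Only one value of $q''$ equals $p_j''$. Since $s_j\ne 0$, at
least two values of $q'$ are nonzero. The formula for $p_j$ then gives $p_j<p''_j$, a
contradiction.
\end{proof}

\subsection{}
\label{ss32}

Next, we use \eqref{eq:tight} to find three generators of small rank.

\begin{lemma}
\label{lem:small}
The algebra $\fs$ is $\fsl(N)$, $\fso(N)$ or $\fsp(N)$. Put $m=\dim N$. After
renumbering, there are scalars $z_1,z_2,z_3$ such that the operators $\bar s_j=s_j-z_j$
on $N$ have rank less than $m/4$. For $\fso(N)$ and $\fsp(N)$, these scalars are zero.
\end{lemma}

\begin{proof}
For the purpose of counting eigenvalues, conjugate each $s_j$ separately into a fixed
Cartan subalgebra. Let $\xi_j$ act on $V$ as $s_j+c_j$. For a Weyl orbit $O$ of weights
of $V$, let $f_j(O)$ be the proportion of $\omega\in O$ with $\omega(s_j)+c_j\ne 0$.
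By \eqref{eq:tight}, a weighted average of the numbers $\sum_jf_j(O)$ equals $1$.

The operator $\sum\xi_j$ is injective on $V$, again by \eqref{eq:tight}. So if $0$ is a
weight, some $c_j$ is nonzero, and $\sum_jf_j(\{0\})\ge 1$. In any case, there is an
orbit $O\ne\{0\}$ with $\sum_jf_j(O)\le 1$.

Let $R$ be a Weyl orbit of roots. We take $R=\{\pm e_i\pm e_k\}$ in types $B$, $C$, $D$,
and the long roots in the other types. Let $\phi_j$ be the proportion of $\alpha\in R$
with $\alpha(s_j)\ne 0$. We claim that
\[
\phi_j\le 2f_j(O)\,.
\]
Choose uniformly a pair $(\omega,\alpha)\in O\times R$ with
$\langle\omega,\alpha^\vee\rangle\ne 0$. By Weyl invariance, $\alpha$ is uniformly
distributed in $R$, and both $\omega$ and its reflection
$\omega'=\omega-\langle\omega,\alpha^\vee\rangle\alpha$ are uniformly distributed in $O$.
If $\alpha(s_j)\ne 0$, then $\omega(s_j)\ne\omega'(s_j)$, so one of these values differs
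from $-c_j$. This proves the claim.

Thus $\sum\phi_j\le 2$. Number the generators so that $\phi_1\le\dots\le\phi_a$. As
$a\ge 8$, we get $\phi_3\le 1/3$. So for $j\le 3$, at least two thirds of $R$ vanishes on
the nonzero element $s_j$. We examine the types in turn.

{\em Exceptional types.} For $G_2$, $F_4$, $E_6$, $E_7$, $E_8$, the largest proportion of
$R$ in a hyperplane is $2/6$, $12/24$, $40/72$, $72/126$, $126/240$, respectively. These
types are excluded.

{\em Type $A$.} Let $p$ be the largest relative multiplicity of an eigenvalue of $s_j$ on
$N$. The proportion of vanishing roots is at most the sum of the squares of the relative
multiplicities. This is at most $1/2$ if $p\le 1/2$, and at most $p^2+(1-p)^2\le 5/8$ if
$1/2\le p\le 3/4$. Hence $p>3/4$.

{\em Types $B$, $C$, $D$.} Let $g$ be the proportion of nonzero coordinates $e_i(s_j)$.
Of the four roots $\pm e_i\pm e_k$, none vanishes if exactly one of the two coordinates
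is zero, and at most two vanish if neither is. So the proportion of vanishing roots is at
most $(1-g)^2+g^2/2$. For $1/4\le g\le 1$ this is at most $19/32$. Hence $g<1/4$.
\end{proof}

We fix $N$ and this numbering once and for all. The conclusion of the lemma does not
refer to $V$.

\subsection{}
\label{ss33}

To show that $V$ is $N$ or $N^*$, we need to know that independence of images is
destroyed by tensors of degree two.

\begin{lemma}
\label{lem:square}
Let $x,x'$ be noncommuting skew-Hermitian operators on a space $Y$, with
$\im x\cap\im x'=0$. On each of $Y\otimes Y^*$, $\Lambda^2Y$ and $S^2Y$, the images of
$x$ and $x'$ have nonzero intersection.
\end{lemma}

\begin{proof}
In $Y\otimes Y^*=\End Y$, both images contain $[x,x']$. For the other two spaces, replace
$Y$ by an irreducible summand on which $x$ and $x'$ do not commute. Then
$Y=\im x\oplus\im x'$. Put $r=\rk x$ and $r'=\rk x'$, and assume $1\le r\le r'$.

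Let $k_z$ be the multiplicity of the eigenvalue $z$ of $x$, and put
$e=\frac12\sum_{z\ne 0}k_zk_{-z}$. Define $e'$ likewise for $x'$. Clearly $e\le r^2/4$.
An eigenspace of $x'$ meets $\ker x$ trivially, so its dimension is at most $r$. Hence
$e'\le rr'/2$.

The rank of $x$ is $rr'+\binom r2-e$ on $\Lambda^2Y$, and $rr'+\binom{r+1}2-e$ on $S^2Y$.
There are similar formulae for $x'$. In both cases, the sum of the two ranks exceeds the
dimension by $rr'-e-e'\ge rr'/4>0$.
\end{proof}

\begin{lemma}
\label{lem:natural}
As an $\fs$--module, $V$ is isomorphic to $N$ or $N^*$.
\end{lemma}

\begin{proof}
Let $(l_1,l_2,\dots)$ be the highest weight of $V$. If $\fs=\fsl(N)$, we view $V$ as a
$\fgl(N)$--module, normalized by $l_{\lceil m/2\rceil}=0$. Then $\xi_j$ acts as
$\bar s_j+b_j$ for $j\le 3$, where $b_j$ is a scalar.

The $l_i$ are integers. Otherwise $\fs=\fso(N)$, and no weight of $V$ has a zero
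coordinate. For $j\le 3$, pick one nonzero and one zero coordinate of $s_j$. Changing
these two signs is an involution in the Weyl group, and it changes the value at $s_j$ of
every weight. So $\rk\xi_j\ge\frac12\dim V$ for $j=1,2,3$, contrary to \eqref{eq:tight}.

For distinct $i,j\le 3$, put $Y=\im\bar s_i+\im\bar s_j\subset N$. Then
$2\le w<m/2$, where $w=\dim Y$. We have $N=Y\oplus(\ker\bar s_i\cap\ker\bar s_j)$, and
this sum is orthogonal for the invariant bilinear form, if there is one. Thus $\bar s_i$
and $\bar s_j$ lie in the subalgebra $\fl=\fgl(Y)$, $\fso(Y)$ or $\fsp(Y)$.

We use the classical branching rules \cite[\S 8.1]{GW}. Iterated, they show that the
irreducible $\fl$--module with integer highest weight $(u_k)$ occurs in $V$ whenever
\[
l_k\ge u_k\ge l_{k+m-w}\qquad\mbox{for all } k\,.
\]
For $\fso$ and $\fsp$, one reads $l_k=0$ beyond the rank, and $|u_k|$ in place of $u_k$.
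Since $w<m/2$, all these upper bounds are $\ge 0$, and all the lower bounds are $\le 0$.

In particular, $V$ contains a trivial $\fl$--module. As $\im\xi_i\cap\im\xi_j=0$, we get
$b_ib_j=0$. This holds for all three pairs, so we may choose $i,j$ with $b_i=b_j=0$. Then
$\bar s_i$ and $\bar s_j$ have independent images in every $\fl$--submodule of $V$.

Assume $l_1\ge 1$. Then $Y$ occurs in $V$, so Lemma \ref{lem:square} applies to
$\bar s_i,\bar s_j$. Also $w\ge 4$ for $\fso$ and $\fsp$, both ranks being even. If
$l_1\ge 2$, then $S^2Y$ occurs in $V$, up to a trivial summand. If $l_2\ge 1$, the same
is true of $\Lambda^2Y$. If $\fs=\fsl(N)$ and $l_m\le -1$, it is true of $Y\otimes Y^*$.
Lemma \ref{lem:square} excludes all three cases, so $V=N$.

The case $l_1=0$ arises only for $\fsl(N)$, and then $l_m\le -1$. The same argument, with
$Y^*$ in place of $Y$, gives $V=N^*$.
\end{proof}

\subsection{}
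\label{ss34}

{\em Proof of Proposition \ref{prop:neg}.}
Let $P$ and $Q$ be the orthogonal projections of $N$ onto $\im\bar s_1$ and
$\im\bar s_2$. Since $s_1$ and $s_2$ do not commute, $PQ\ne 0$. Hence $\tr(PQ)>0$. Set
\[
y=[P,Q]\,.
\]
This element has trace zero. If $N$ carries an invariant bilinear form, then $P$ and $Q$
are polynomials in $s_1^2$ and $s_2^2$. They are thus self-adjoint for that form, and $y$
is skew-adjoint. So $y\in\fs$ in every case.

Let $V$ be tight, with nontrivial $\fs$--action. By Lemma \ref{lem:natural}, $V$ is $N$
or $N^*$. By \eqref{eq:scott} and \eqref{eq:tight}, $\ker\xi_j$ is an eigenspace of
largest dimension. So, by Lemmas \ref{lem:tensor} and \ref{lem:small}, $\xi_1$ and
$\xi_2$ act on $V$ exactly as $\bar s_1$ and $\bar s_2$ do.

Let $P_V,Q_V$ be the orthogonal projections of $V$ onto $\im\xi_1$, $\im\xi_2$. They are
$P,Q$ if $V=N$, and the transposes of $P,Q$ if $V=N^*$. In both cases $y$ acts as
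$[P_V,Q_V]$. The image of $E_1$ lies in $\ker\xi_2$, and the image of $1-E_1$ is
$\ker\xi_1$. Therefore $Q_VE_1=0$ and $P_VE_1=P_V$. We conclude that
\[
\tr_V(yE_1)=-\tr(Q_VP_V)=-\tr(PQ)<0\,.
\]
\hfill$\square$

\section{Unitary solutions of the linearized relations}
\label{sec:unitary}

We turn to Theorem \ref{thm:lie}. Let $v_{ij}$ be skew-Hermitian $d\times d$ matrices
satisfying \eqref{eq:lie}. Put $a=n-1$, and let $\fh$ be generated by
$\xi_1,\dots,\xi_a$.

\subsection{}
\label{ss41}

Give $\fgl_d$ the Hermitian product $\langle A,A'\rangle=\tr(AA'^*)$. The operators
$\ad v_{ij}$ and $\ad\xi_j$ are then skew-Hermitian. Let $B\subset\End(\fgl_d)$ be the
unital associative algebra generated by $\ad\xi_1,\dots,\ad\xi_a$. It is closed under
adjoints, so
\[
B=\bigoplus_V\End V\,,
\]
where $V$ runs over the irreducible $\fh$--modules occurring in $\fgl_d$. Define
\[
\tau(b)=\langle b\,\xi_n,\xi_n\rangle\,,\qquad b\in B\,.
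\]
We first use the matrices $v_{nj}$, which correspond to conjugating the last letter.

\begin{lemma}
\label{lem:trace}
We have $\tau=\sum_V\kappa_V\tr_V$, with $\kappa_V\ge 0$. Moreover, $\kappa_V>0$ if and
only if the $V$--isotypic component of $\xi_n$ is nonzero.
\end{lemma}

\begin{proof}
Let $j\le a$. By \eqref{eq:xi}, $\ad v_{nj}$ commutes with $B$, and it agrees with
$\ad\xi_j$ on $\xi_n$. Hence
\[
\tau(b\circ\ad\xi_j)=\langle[v_{nj},b\,\xi_n],\xi_n\rangle
=-\langle b\,\xi_n,[\xi_j,\xi_n]\rangle=\tau(\ad\xi_j\circ b)\,.
\]
So $\tau$ is a trace on $B$. Evaluating it on the identity of $\End V$, we see that
$\kappa_V\dim V$ is the squared norm of the $V$--isotypic component of $\xi_n$.
\end{proof}

\subsection{}
\label{ss42}

Now we use the matrices $v_{in}$, which correspond to conjugating {\em by} the last
letter. Let $\mathcal T$ be the set of nontrivial modules $V$ with $\kappa_V>0$.

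\begin{lemma}
\label{lem:loop}
Every $V\in\mathcal T$ is tight. For all $y\in\fh$ and $i\le a$,
\begin{equation}
\label{eq:loop}
\sum_{V\in\mathcal T}\kappa_V\tr_V(yE_i)=0\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $V\in\mathcal T$. For $b,b'\in\End V$, Lemma \ref{lem:trace} gives
\begin{equation}
\label{eq:inner}
\langle b\,\xi_n,b'\xi_n\rangle=\kappa_V\tr_V(b'^*b)\,.
\end{equation}
So $b\mapsto b\,\xi_n$ embeds the left $B$--module $\End V$ in $\fgl_d$. The orthogonal
projection onto its image commutes with $B$. Write the projection of $v_{in}$ as
$e_i\xi_n$, with $e_i\in\End V$.

Since $\sum_iv_{in}=\xi_n$, we have $\sum_ie_i=1$. By \eqref{eq:xi}, $[\xi_j,v_{in}]=0$
for $j\ne i$, so the image of $e_i$ lies in $V_i$. Thus $V$ is tight, and $e_i=E_i$.

Finally, $[v_{in},\xi_n]=0$ by \eqref{eq:xi}. As $\ad\xi_n$ is skew-Hermitian, $v_{in}$
is orthogonal to $[y,\xi_n]$. Now $[y,\xi_n]=\sum_{V\in\mathcal T}y_V\xi_n$, where $y_V$
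is the action of $y$ on $V$. By \eqref{eq:inner},
\[
0=\langle v_{in},[y,\xi_n]\rangle=\sum_{V\in\mathcal T}\kappa_V\tr_V(y_V^*E_i)\,.
\]
Replacing $y$ by $y^*\in\fh$, we obtain \eqref{eq:loop}.
\end{proof}

\subsection{}
\label{ss43}

{\em Proof of Theorem \ref{thm:lie}.}
Suppose that $[\fs,\xi_n]\ne 0$, and that no two of the components $s_1,\dots,s_a$
commute. By Lemma \ref{lem:trace}, $\fs$ acts nontrivially on at least one
$V\in\mathcal T$. Since $a\ge 8$, we may take $y\in\fs$ from Proposition \ref{prop:neg},
and put $i=1$ in \eqref{eq:loop}. The modules on which $\fs$ acts trivially contribute
zero, and every other term is negative. This is a contradiction.
\hfill$\square$

\medskip

In view of \S\ref{ss23}, Theorem \ref{thm:main} is proved as well.

\begin{remark}
\label{rem:coxeter}
For $n\ge 18$, the group $\Aut(W_n)$ does not embed in a compact Lie group either. Let
$x_1,\dots,x_n$ now be the standard involutions, and put $y_j=x_{2j-1}x_{2j}$ for
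$j\le 9$. The automorphisms that conjugate both $x_{2i-1}$ and $x_{2i}$ by $y_j$ satisfy
\eqref{eq:mc}. They induce the $a_{ij}$ on the free group $\langle y_1,\dots,y_9\rangle$,
so they generate a copy of $\BC_9$.
\end{remark}

\begin{remark}
\label{rem:limits}
Unitarity enters the argument in an essential way. It makes $B$ semisimple, which is what
lets us project $v_{in}$ equivariantly in Lemma \ref{lem:loop}. It also gives the signs
of $\kappa_V$ and $\tr(PQ)$. We have no substitute for these facts for an arbitrary
complex representation.
\end{remark}

\section{Retractions and Dehn functions}
\label{sec:dehn}

We use three standard facts; see \cite{Br, E}. The Dehn function of a finitely presented
group is unchanged, up to equivalence, on passing to a subgroup of finite index. It
dominates the Dehn function of any retract. For CAT(0) groups and automatic groups, it is
at most quadratic.

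\subsection{}
\label{ss51}

Let $G_n$ be $\bbF_n$ or $W_n$, with standard generators $x_1,\dots,x_n$. Let
$\Gamma_n\subset\Aut(G_n)$ be generated by the $a_{ij}$. For $G_n=W_n$, this subgroup has
index $n!$, and it is presented by \eqref{eq:mc} together with $a_{ij}^2=1$; see
\cite{Gi}. For $n\ge 4$, put
\[
\Delta=\langle a_{ij}\mid i\le 4,\ j\le 3\rangle\subset\Gamma_n\,.
\]
The next lemma switches off all conjugating letters but three. Compare Griffin's
functorial treatment of such groups in \cite{Gr}.

\begin{lemma}
\label{lem:retract}
The group $\Delta$ is a retract of $\Gamma_n$ for $n\ge 4$, and of
$\Gamma_n/\Inn(G_n)$ for $n\ge 5$.
\end{lemma}

\begin{proof}
Keep the generators of $\Delta$, and send the other $a_{ij}$ to $1$. Only the middle
relation of \eqref{eq:mc} needs attention. If $a_{ij}$ is kept, then $i,j\le 4$, so
$a_{ik}$ and $a_{jk}$ are both kept or both deleted. Thus the relation is respected.

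For $n\ge 5$, modify this assignment by sending $a_{5j}$ to $\delta_j^{-1}$ for $j\le 3$,
where $\delta_j=\prod_{i\le 4,\,i\ne j}a_{ij}$. The element $\delta_j\in A_j$ commutes
with each generator $a_{kl}$ of $\Delta$ with $k\ne j$. The image of $a_{5k}a_{jk}$ is a
word in such generators. So the relations still hold. Every $\gamma_j$ is now sent to
$1$, and the retraction factors through $\Gamma_n/\Inn(G_n)$.
\end{proof}

\subsection{}
\label{ss52}

The elements of $\Delta$ are the automorphisms that act on $G_3$ by an element of
$\Gamma_3$, conjugate $x_4$ by an element of $G_3$, and fix $x_5,\dots,x_n$. Put
$\Omega=\Gamma_3/\Inn(G_3)$. Setting $a_{ik}a_{jk}=1$ in the presentation of $\Gamma_3$,
we see that $\Omega$ is a free product of three cyclic groups. Restriction to $G_3$ gives
an exact sequence
\[
1\to G_3\times G_3\to\Delta\to\Omega\to 1\,.
\]
An element $g$ of the first factor acts by $x_4\mapsto g^{-1}x_4g$. An element $g$ of the
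second factor acts by $x_i\mapsto gx_ig^{-1}$ for all $i\le 4$. The subgroup
$\Gamma_3\subset\Delta$ acts on both factors in the tautological way.

Let $F\subset G_3$ be the subgroup of words of even length. It is free and
$\Gamma_3$--invariant. Choose a free subgroup of finite index in $\Omega$, and lift it to
a subgroup $T\subset\Gamma_3$. Then
\[
\Delta'=(F\times F)\rtimes T
\]
has finite index in $\Delta$. Fix a basis of $T$, and put $u=x_1x_2\in F$.

\begin{lemma}
\label{lem:growth}
There is a cyclically reduced $\varphi\in T$ such that the lengths of $\varphi^k(u)$ and
$\varphi^{-k}(u)$ in $F$ grow exponentially with $k$.
\end{lemma}

\begin{proof}
The even subgroup of $W_3$ is free on $p=x_1x_2$ and $q=x_1x_3$. Mapping $F$ to this
group and abelianizing, we obtain a $\Gamma_3$--equivariant map $F\to\bbZ^2$. Inner
automorphisms act on $\bbZ^2$ by $\pm 1$.

In $W_3$, the automorphisms $a_{21}$ and $a_{23}$ fix $q$, and send $p$ to $p^{-1}$ and
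$qp^{-1}q$. There are symmetric formulae for $a_{31}$ and $a_{32}$. So the image of
$\Gamma_3$ in $GL_2(\bbZ)$ contains both elementary matrices with off-diagonal entry $2$.
Their product is hyperbolic. Passing to a power and a conjugate, we find a cyclically
reduced $\varphi\in T$ acting by a hyperbolic matrix. Its eigenlines are irrational, so
the image of $u$ grows exponentially in both directions.
\end{proof}

\subsection{}
\label{ss53}

{\em Proof of Theorem \ref{thm:dehn}.}
By Lemma \ref{lem:retract}, it suffices to bound the Dehn function of $\Delta'$ from
below. We use loops of the kind introduced by Bridson and Vogtmann for $\Aut(\bbF_3)$
in \cite{BV}. Let $u_1=(u,1)$ and $u_2=(1,u)$, and consider the words
\[
U_k=\varphi^ku_1\varphi^{-k}\,,\qquad V_k=\varphi^{-k}u_2\varphi^k\,.
\]
They represent elements in different factors of $F\times F$. Hence
$U_kV_kU_k^{-1}V_k^{-1}$ is a trivial word, of length $O(k)$.

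Present $\Delta'$ as a multiple HNN extension of $F\times F$, with the basis of $T$ as
stable letters. A van Kampen diagram for our word maps to the Cayley tree of $T$, and
each corridor of a stable letter lies over a single edge. Let $\varepsilon$ be the edge
at the vertex $1$ given by the first letter of $\varphi$. Since $\varphi$ is cyclically
reduced, exactly four boundary edges lie over $\varepsilon$. They are the first and last
letters of $U_k$ and of $U_k^{-1}$.

These four edges are joined in pairs by two corridors, which do not cross. So the
corridor starting at the last letter of $U_k$ ends at the first letter of either $U_k$ or
$U_k^{-1}$. Its side over the vertex $1$ is a word in the generators of $F\times F$ that
represents $U_k^{\pm 1}$ or $V_k^{\pm 1}$. By Lemma \ref{lem:growth}, this side is
exponentially long. Therefore the corridor contains exponentially many $2$--cells.
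\hfill$\square$

\begin{remark}
The retraction needs four letters, or five in the outer case. It gives no information on
$\BP_3$ or $\Out(W_4)$.
\end{remark}

\end{document}
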